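\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{flushleft}
11M06
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{A short proof of Korolev's theorem on large values of the Riemann
zeta-function on short segments of the critical line}
\end{center}

\textbf{Abstract.} M.A.~Korolev deduced from the Riemann hypothesis that,
for large $T$, the function $|\zeta(0.5+it)|$ exceeds any given $A$
somewhere in the interval $|t-T|<(1/\pi)\ln\ln\ln T+c_0(A)$. We prove this
theorem by one shift of a contour and one integration by parts, without
Diophantine approximation. The constants are effective, and the proof also
applies to the argument of $\zeta(0.5+it)$.

\medskip
Bibliography: 13 titles.

\section*{Introduction}

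Let
\[
F(T;H)=\max_{|t-T|\le H}|\zeta(0.5+it)|.
\]
R.~Balasubramanian \cite{Bal} showed that
$F(T;H)\gg\exp\bigl(\frac34\sqrt{\ln H/\ln\ln H}\,\bigr)$ when
$\ln\ln T\ll H\le 0.1T$. A.A.~Karatsuba \cite{Kar} studied shorter segments
and asked whether $F(T;H)\ge1$ as soon as $H\ge\ln\ln\ln T$. In 2014,
M.A.~Korolev \cite[Theorem 1]{Kor} answered this question under the Riemann
hypothesis, and in a stronger form: for every fixed $A$,
\[
F(T;H)>A\qquad\text{if}\qquad
H=\frac1\pi\ln\ln\ln T+c_0(A),\quad T\ge T_0(A).
\]

His proof applies Selberg's convolution formula \cite{Sel} to the kernel
$\exp(-a\cosh\pi u)$ with large $a$. This kernel lies just outside the scope
of the formula, so a limiting process is needed, together with a stationary
phase analysis of the Fourier transform. A uniform theorem of Kronecker's
type then transfers to height $T$ the large value that the pole of $\zeta(s)$
produces at height $0$.

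Two later papers give lower bounds that grow with $T$. Korolev \cite{Kor2}
combined the convolution formula with high moments of a sum over primes; the
resulting bounds require $H\ge(\ln\ln\ln T)^{1+\varepsilon}$. S.V.~Konyagin
and Korolev \cite{KK} strengthened the theorem of \cite{Kor} by means of an
effective lemma on joint approximations, and also treated the argument of
$\zeta(s)$.

Here we prove Korolev's theorem directly (Theorem 1). We integrate
$\ln|\zeta(0.5+it)|-\ln A$ against a product of two non-negative weights. The
first is $\prod_{p\le x}(1+\cos(t\ln p))$. It makes the constant term of the
corresponding Dirichlet series positive. The second is a kernel whose mass can
be made as large as we please, while its total variation on the line
$\Re s=1$ never exceeds $3\pi$. The non-constant terms have a bounded
primitive on that line, so their total contribution is bounded and the
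constant term prevails. No Fourier transform, moment estimate or approximation
theorem is involved. We quote only Chebyshev's bound for primes and the
textbook formula (\ref{local}) for $\ln\zeta(s)$.

The ingredients have the following origins. The shift of the contour is the
one underlying Selberg's formula. Kernels of double exponential decay go back
to K.~Ramachandra (see \cite{Ram}). The first weight is a Riesz product.
Products of this kind occur in the proof of Kronecker's theorem by H.~Bohr and
B.~Jessen \cite{BJ}, and ours acts as a resonator in the sense of
K.~Soundararajan \cite{Sou}; for resonators applied to $\ln\zeta(s)$ on long
intervals, see \cite{BLM}, \cite{BS}. Our own contribution is to take $a$
\emph{small} in Korolev's kernel and to divide the kernel by
$(1+a\cosh\pi u)^2$, which bounds its variation independently of $a$.

By keeping track of one constant, we also obtain growing lower bounds for the
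modulus and for both signs of the argument (Theorem 2). We have seen only the
abstract of \cite{KK}, and claim no priority for these bounds.

Our notation is as follows: $s=\sigma+it$; $p$ is a prime; $\Lambda(n)$ is von
Mangoldt's function and $\Lambda_1(n)=\Lambda(n)/\ln n$; $\Omega(n)$ counts
the prime factors of $n$; $\varrho=\beta+i\gamma$ is a complex zero of
$\zeta(s)$; $D$ is the quadrant $\sigma>0.5$, $t>0$. Under the Riemann
hypothesis, the function
\[
\ln\zeta(s)=\sum_{n\ge2}\Lambda_1(n)n^{-s}\qquad(\sigma>1)
\]
continues analytically to $D$. Away from the zeros, its boundary values on the
critical line are $\ln|\zeta(0.5+it)|+i\pi S(t)$. The constants implied by $O$
and $\ll$ below are absolute. The parameters $T$, $c$, $H$ always satisfy
\begin{equation}\label{par}
T\ge16,\qquad 1\le c\le T/4,\qquad H=\frac1\pi\ln\ln\ln T+c.
\end{equation}

\section*{\S 1. Auxiliary assertions}

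The first lemma records classical estimates, and the second describes the
kernel.

\medskip
\textsc{Lemma 1.} \emph{Assume the Riemann hypothesis. For $t\ge2$, each of
the quantities
\[
\int_{0.5}^1|\ln\zeta(\sigma+it)|\,d\sigma,\qquad
\ln|\zeta(0.5+it)|,\qquad \pi|S(t)|
\]
is at most $C\ln t$, where $C$ is an absolute constant.}

\medskip
\textsc{Proof.} By \cite[Theorems 9.6(B) and 9.2]{Tit}, uniformly for
$0.5\le\sigma\le1$,
\begin{equation}\label{local}
\ln\zeta(s)=\sum_{|t-\gamma|\le1}\ln(s-\varrho)+O(\ln t),
\end{equation}
where $|\Im\ln(s-\varrho)|\le\pi$ and the sum has $O(\ln t)$ terms. In each
term $\sigma-0.5\le|s-\varrho|\le2$, and the three bounds follow. \fin

Put
\[
\varphi(z)=\frac{e^{-z}}{(1+z)^2},\qquad \eta=2e^{-\pi c},\qquad
K(s)=\varphi\bigl(\eta\sin\pi(s-iT)\bigr).
\]
On the critical line, $K$ becomes the positive weight
\[
w(t)=K(0.5+it)=\varphi\bigl(\eta\cosh\pi(t-T)\bigr).
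\]

\textsc{Lemma 2.} \emph{The function $K(s)$ is holomorphic in the strip
$0.5\le\sigma\le1$, and $|K(s)|\le e^{-T}$ at the points of this strip with
$|t-T|=T/2$. Moreover,}
\begin{equation}\label{ker}
\int_{-\infty}^{+\infty}|K'(1+it)|\,dt\le3\pi,\quad
\int_{|t-T|\le c}w(t)\,dt\ge\frac{c}{35},\quad
\int_{|t-T|\ge H}w(t)\,dt\le\frac1{\ln T}.
\end{equation}

\textsc{Proof.} Write $u=t-T$ and
\[
z=\eta\sin\pi(\sigma+iu)
=\eta\,(\sin\pi\sigma\cosh\pi u+i\cos\pi\sigma\sinh\pi u).
\]
In the strip, $\Re z\ge0$ and $|z|\ge\eta\sinh\pi|u|$. Hence $K$ is
holomorphic there and $|K(s)|\le|z|^{-2}$. If $|u|=T/2$, then
$|z|\ge e^{\pi T/4}-1\ge e^{T/2}$ by (\ref{par}), so $|K(s)|\le e^{-T}$.

For $\sigma=1$, the point $z=-i\eta\sinh\pi u$ traverses the imaginary axis
exactly once, whatever the value of $\eta$. Therefore
\[
\int_{-\infty}^{+\infty}|K'(1+it)|\,dt
=\int_{-\infty}^{+\infty}|\varphi'(iy)|\,dy
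=\int_{-\infty}^{+\infty}\frac{|3+iy|}{|1+iy|^3}\,dy
\le\int_{-\infty}^{+\infty}\frac{3\,dy}{1+y^2}=3\pi.
\]

For $\sigma=0.5$ we have $z=\eta\cosh\pi u$. If $|u|\le c$, then $z\le2$ and
$w(t)\ge\varphi(2)>1/70$. If $|u|\ge H$, then
$z\ge e^{\pi(|u|-c)}=e^{\pi(|u|-H)}\ln\ln T$. Since $\ln\ln T\ge1$, this gives
\[
w(t)\le e^{-z}z^{-2}\le\frac{e^{-2\pi(|u|-H)}}{\ln T}.
\]
Integration of these two bounds for $w$ completes the proof. \fin

\section*{\S 2. Basic lemma}

The point of the next estimate is that it does not depend on $c$, although the
mass of $w$ is at least $c/35$.

\medskip
\textsc{Lemma 3.} \emph{Let $g$ be holomorphic in $D$, with a primitive $G$.
Let $g$ extend continuously to the half-line $\sigma=0.5$, $t>0$, apart from a
discrete set of points $\varrho$, near each of which $|g(s)|$ is at most a
constant multiple of $\ln(1/|s-\varrho|)$. If
\begin{equation}\label{hyp}
\int_{0.5}^1|g(\sigma+it)|\,d\sigma\le B\ln t,\qquad |G(1+it)|\le B
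\end{equation}
for all $t\ge2$, then}
\[
\biggl|\int_{T/2}^{3T/2}w(t)\,g(0.5+it)\,dt\biggr|\le10B.
\]

\textsc{Proof.} Apply Cauchy's theorem to $K(s)g(s)$ in the rectangle
$0.5\le\sigma\le1$, $|t-T|\le T/2$. The points $\varrho$ are bypassed along
arcs of radius $\delta$, whose contribution tends to zero with
$\delta\ln(1/\delta)$. By Lemma 2 and (\ref{hyp}), each horizontal side
contributes at most $Be^{-T}\ln(3T/2)$. On the side $\sigma=1$ we integrate by
parts:
\[
\biggl|\int Kg\,ds\biggr|
=\biggl|\,\Bigl[KG\Bigr]_{1+iT/2}^{1+3iT/2}-\int K'G\,ds\biggr|
\le2Be^{-T}+3\pi B.
\]
For $T\ge16$, these three sides together give less than $10B$. \fin

\section*{\S 3. Large values of the modulus and the argument}

We now apply Lemma 3 to the zeta-function.

\medskip
\textsc{Theorem 1} (Korolev). \emph{Assume the Riemann hypothesis. To every
$A\ge1$ there correspond positive constants $c_0$ and $T_0$ with the following
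property. If $T\ge T_0$ and $H=(1/\pi)\ln\ln\ln T+c_0$, then
$|\zeta(0.5+it)|>A$ for some $t\in(T-H,T+H)$.}

\medskip
\textsc{Proof.} Put $M=\ln A$ and choose $x$ so large that
\begin{equation}\label{m}
m=\sum_{p\le x}\frac1{2\sqrt p}-M\ge1.
\end{equation}
Let $Q=\prod_{p\le x}p$ and
\[
R(s)=\prod_{p\le x}\biggl(1+\frac{p^{s-0.5}+p^{0.5-s}}2\biggr)
=\sum_{ab\mid Q}2^{-\Omega(ab)}\Bigl(\frac ab\Bigr)^{s-0.5}.
\]
This function is bounded for $0.5\le\sigma\le1$, and
$R(0.5+it)=\prod_{p\le x}(1+\cos(t\ln p))\ge0$.

Set $\lambda(1)=-M$ and $\lambda(n)=\Lambda_1(n)$ for $n\ge2$. For $\sigma>1$
we have
\[
R(s)\bigl(\ln\zeta(s)-M\bigr)=\sum_{ab\mid Q}\;\sum_{n\ge1}
\frac{\lambda(n)}{2^{\Omega(ab)}\sqrt n}\Bigl(\frac a{bn}\Bigr)^{s-0.5}.
\]
The constant terms are those with $a=bn$. As $ab$ is squarefree, this means
that $b=1$ and $n=a$ divides $Q$. For such $n$, the coefficient $\lambda(n)$
vanishes unless $n=1$ or $n=p\le x$. Thus the constant terms add up to $m$,
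and the function
\[
g(s)=R(s)\bigl(\ln\zeta(s)-M\bigr)-m
\]
has a primitive $G$ in $D$ which is given for $\sigma>1$ by
\begin{equation}\label{G}
G(s)=\sum_{ab\mid Q}\;\sum_{\substack{n\ge1\\ bn\ne a}}
\frac{\lambda(n)}{2^{\Omega(ab)}\sqrt n\,\ln(a/(bn))}
\Bigl(\frac a{bn}\Bigr)^{s-0.5}.
\end{equation}
There are finitely many pairs $a,b$, and
$\sum_{n\ge2}\Lambda(n)/(n\ln^2n)$ converges by Chebyshev's bound
$\sum_{n\le y}\Lambda(n)\ll y$. Hence (\ref{G}) converges absolutely and
uniformly for $1\le\sigma\le2$. By continuity it represents $G$ for $\sigma=1$
as well, so $G(1+it)$ is bounded.

Together with Lemma 1, this provides a number $B\ge1$, depending only on $M$
and $x$, such that (\ref{hyp}) holds and also
\begin{equation}\label{tail}
R(0.5+it)\bigl(\ln|\zeta(0.5+it)|-M\bigr)\le B\ln T
\qquad(T/2\le t\le3T/2).
\end{equation}
The singularities of $g$ at the zeros of $\zeta(s)$ are logarithmic, so Lemma
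3 applies. Taking real parts and using (\ref{ker}) and (\ref{m}), we get
\begin{align*}
J&=\int_{T/2}^{3T/2}w(t)R(0.5+it)\bigl(\ln|\zeta(0.5+it)|-M\bigr)\,dt\\
&\ge m\int_{T/2}^{3T/2}w(t)\,dt-10B\ \ge\ \frac c{35}-10B.
\end{align*}

Suppose that $|\zeta(0.5+it)|\le A$ throughout $(T-H,T+H)$. Then the integrand
of $J$ is non-positive on this interval. By (\ref{tail}) and (\ref{ker}), the
remaining values of $t$ contribute at most $B$. Thus $J\le B$, and so
$c\le385B$. The supposition is therefore false whenever
\begin{equation}\label{range}
400B\le c\le T/4,
\end{equation}
and we may take $c_0=400B$, $T_0=4c_0$. \fin

The same proof yields a quantitative statement once $B$ is estimated.

\medskip
\textsc{Theorem 2.} \emph{Assume the Riemann hypothesis. There is an absolute
constant $c_1$ such that, if $c_1\le c\le T/4$ and $H=(1/\pi)\ln\ln\ln T+c$,
then each of the functions $\ln|\zeta(0.5+it)|$, $\pi S(t)$, $-\pi S(t)$
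exceeds
\[
M=\frac{0.4\sqrt{\ln c}}{\ln\ln c}
\]
at some point of $(T-H,T+H)$.}

\medskip
\textsc{Proof.} Take $x=(\ln c)/6$ in the preceding proof. By the prime number
theorem, the sum over $p$ in (\ref{m}) is asymptotic to $\sqrt x/\ln x$. Since
$6^{-1/2}>0.4$, condition (\ref{m}) holds for large $c$.

We have $M+m\le Q$ and $\sum_{ab\mid Q}2^{-\Omega(ab)}=2^{\Omega(Q)}\le Q$.
Hence $|R(s)|\le Q^{3/2}$ for $0.5\le\sigma\le1$. If $bn\ne a$, then
$|\ln(a/(bn))|\ge\ln(1+1/a)\ge1/(2Q)$, and for $n>Q^2$ we also have
$|\ln(a/(bn))|\ge0.5\ln n$. So (\ref{G}) gives
\[
|G(1+it)|\le Q^{3/2}\biggl(2Q\Bigl(M+\sum_{2\le n\le Q^2}\frac1n\Bigr)
+2\sum_{n>Q^2}\frac{\Lambda(n)}{n\ln^2n}\biggr)\ll Q^4.
\]
In view of Lemma 1, both (\ref{hyp}) and (\ref{tail}) hold with some
$B\ll Q^4$. Since $Q\le4^x$, we get $B\ll c^{0.93}$. Thus (\ref{range}) is
satisfied for $c_1\le c\le T/4$, which settles the case of
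$\ln|\zeta(0.5+it)|$.

The other two functions are $\Re\bigl(\omega\ln\zeta(0.5+it)\bigr)$ with
$\omega=\mp i$. Replace $\ln\zeta(s)$ by $\omega\ln\zeta(s)$, and $R(s)$ by
\begin{equation}\label{twist}
\prod_{p\le x}\biggl(1+
\frac{\overline{\omega}\,p^{s-0.5}+\omega\,p^{0.5-s}}2\biggr),
\end{equation}
which is again non-negative on the critical line. The terms of all our series
are multiplied by numbers of modulus one, and the constant terms are unchanged
because $\omega\overline{\omega}=1$. The analogue of (\ref{tail}) follows from
the bound for $S(t)$ in Lemma 1. The rest of the argument is the same. \fin

\textsc{Remark.} Korolev \cite[\S 3]{Kor} asked for an analogue of Theorem 1
for functions without a pole, such as $L(s,\chi_4)$. The proof above makes no
use of the pole. Let $\chi$ be a fixed primitive character such that
$L(s,\chi)$ has no zeros with $\sigma>0.5$. The analogue of (\ref{local}),
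with constants depending on $\chi$, follows on integrating the corresponding
formula for $L'/L$ in \cite[Ch.~16]{Dav}. Replace $\lambda(n)$ by
$\chi(n)\lambda(n)$, and use (\ref{twist}) with $\chi(p)$ in place of
$\omega$. The constant term becomes
$\sum_{p\le x}|\chi(p)|^2/(2\sqrt p)-M$, which is at least $1$ for large $x$.
Hence Theorem 1 holds for $L(s,\chi)$, with $c_0$ and $T_0$ depending on $A$
and $\chi$.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{Bal} R.~Balasubramanian, On the frequency of Titchmarsh's phenomenon
for $\zeta(s)$. IV, \emph{Hardy--Ramanujan J.} \textbf{9} (1986), 1--10.

\bibitem{Kar} A.A.~Karatsuba, Zero multiplicity and lower bound estimates of
$|\zeta(s)|$, \emph{Funct. Approx. Comment. Math.} \textbf{35} (2006),
195--207.

\bibitem{Kor} M.A.~Korolev, On large values of the Riemann zeta-function on
short segments of the critical line, \emph{Acta Arith.} \textbf{166} (2014),
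349--390; arXiv:1404.6649.

\bibitem{Sel} A.~Selberg, Contributions to the theory of the Riemann
zeta-function, \emph{Arch. Math. Naturvid.} \textbf{48} (1946), no.~5,
89--155.

\bibitem{Kor2} M.A.~Korolev, On the large values of the Riemann zeta-function
on the critical line -- II, arXiv:1412.6340.

\bibitem{KK} S.V.~Konyagin, M.A.~Korolev, On Titchmarsh's phenomenon in the
theory of the Riemann zeta function, \emph{Proc. Steklov Inst. Math.}
\textbf{319} (2022), 169--188.

\bibitem{Ram} K.~Ramachandra, \emph{On the mean-value and omega-theorems for
the Riemann zeta-function}, Tata Inst. Fund. Res. Lectures on Math. and Phys.
\textbf{85}, Bombay, 1995.

\bibitem{BJ} H.~Bohr, B.~Jessen, One more proof of Kronecker's theorem,
\emph{J. London Math. Soc.} \textbf{7} (1932), 274--275.

\bibitem{Sou} K.~Soundararajan, Extreme values of zeta and $L$-functions,
\emph{Math. Ann.} \textbf{342} (2008), 467--486.

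\bibitem{BLM} H.M.~Bui, S.J.~Lester, M.B.~Milinovich, On Balazard, Saias, and
Yor's equivalence to the Riemann Hypothesis, \emph{J. Math. Anal. Appl.}
\textbf{409} (2014), 244--253.

\bibitem{BS} A.~Bondarenko, K.~Seip, Extreme values of the Riemann zeta
function and its argument, \emph{Math. Ann.} \textbf{372} (2018), 999--1015.

\bibitem{Tit} E.C.~Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., revised by D.R.~Heath-Brown, Oxford University Press, 1986.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Springer, New York, 2000.

\end{thebibliography}

\end{document}
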